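# Resonances and the leading correction to the entanglement entropy of the random XX chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ground state of the random XX chain with power-law distributed couplings of arbitrary disorder strength $D$. The strong-disorder renormalization group (SDRG) gives an average block entropy $\frac{\ln 2}{3}\ln\ell+\text{const}$ with a correction $O(\ell^{-1})$, and this order has been thought to hold for the exact ground state too. We prove that it does not. The true subleading term is $-A/(D\sqrt\ell)$, with an explicit constant $A\approx0.148$. It is caused by resonances between neighboring renormalized bonds, which no product of singlets describes. We also obtain its amplitude for all Rényi entropies and show that it vanishes for the variance of the block magnetization. Within the SDRG, we find the singlet-length distribution in closed form, including the half-integer powers previously seen only numerically.

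## I. Introduction

The entanglement entropy $S=-\mathrm{Tr}\,\rho\ln\rho$ of a block of $\ell$ sites is a standard probe of quantum criticality in one dimension. At conformally invariant critical points it grows as $\frac c3\ln\ell$ [1,2]. Random antiferromagnetic chains are usually treated by the SDRG method [3], which approximates the ground state by a product of singlets. By counting the singlets that leave the block, Refael and Moore [4] found the average entropy $\frac{\ln2}{3}\ln\ell$, in agreement with exact diagonalization of the XX chain [5]. Hoyos *et al.* [6] related this law to the distribution $p(l)\simeq\frac23l^{-2}$ of singlet lengths.

Numerical estimates of the prefactor of the logarithm depend on the form of the next term, which was studied by Juhász [7]. For the XX chain with power-law couplings he derived the term $\frac43l^{-3}$ of $p(l)$, observed a further term of order $l^{-7/2}$ numerically, and concluded that the correction to the entropy is $O(\ell^{-1})$. His exact-diagonalization data were compatible with this order, but required a coefficient well above the SDRG value.

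In this work we determine the correction for the exact ground state of the same model. If $D$ is the standard deviation of the logarithm of the couplings, we prove that

$$
S_\ell=\frac{\ln2}{3}\ln\ell+\text{const}-\Big(\frac{\pi^2}{12}-\ln^22\Big)\frac{\kappa}{D\sqrt\ell}+O(\ell^{-0.53}),\tag{1}
$$

where $\kappa\approx0.434$ is given in Eq. (7). The SDRG thus misses even the exponent of the correction. The new term is unrelated to the $\ell^{-1/2}$ term of the scaling-limit calculation of Ref. [6], which was identified in Ref. [7] as an artifact.

Deviations from the random singlet state have been studied before, through effective spin clusters [6], numerically [8], and perturbatively in long-range chains [9]. For the related Sinai walk, Bovier and Faggionato [10] justified the SDRG description of the low-lying spectrum when near-degeneracies are absent. The term in Eq. (1) comes from just these near-degeneracies.

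Section II defines the model and states the general result. Section III contains the calculations that can be done within the SDRG. Section IV proves that they give the entropy of the exact ground state, and Section V discusses the consequences.

## II. The model

We consider the infinite chain

$$
H=\sum_nJ_n(S^x_nS^x_{n+1}+S^y_nS^y_{n+1}),\qquad P(J)=D^{-1}J^{1/D-1},\quad 0<J\le1,\tag{2}
$$

with independent couplings and any fixed $D>0$. The uniform distribution is $D=1$. The disorder is conveniently described by the landscape

$$
V_0=0,\qquad V_{n+1}-V_n=-(-1)^n\ln J_n .\tag{3}
$$

Its steps are exponential with mean $D$. Even sites are local minima and odd sites are local maxima.

The model is equivalent to free fermions with hopping matrix $h_{n,n+1}=h_{n+1,n}=J_n$. The zero-energy solutions have modulus $e^{\mp V_n}$ and are almost surely not normalizable. The ground state is therefore determined by $\Sigma=\operatorname{sgn}h$. For a block $I$ we study

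$$
S(I)=\mathrm{Tr}\,f(\Sigma_I),\tag{4}
$$

where $\Sigma_I$ is the restriction of $\Sigma$ to $I$. The function $f$ is even, Hölder continuous and of bounded variation on $[-1,1]$, with $f(\pm1)=0$. The choice

$$f(x)=\frac{1}{1-\alpha}\ln\Big[\Big(\frac{1+x}2\Big)^\alpha+\Big(\frac{1-x}2\Big)^\alpha\Big],\qquad\alpha>0,$$

gives the Rényi entropies, and $\alpha\to1$ gives the von Neumann entropy [2]. The choice $f=(1-x^2)/4$ gives the variance of $\sum_{n\in I}S_n^z$.

Our main result is that, for every such $f$, the disorder average for a block of $\ell$ sites obeys

$$
S_\ell=\frac{f(0)}3\ln\ell+\text{const}-\frac{\kappa\,\mathcal I}{D\sqrt\ell}+O(\ell^{-0.53}),\tag{5}
$$

where

$$
\mathcal I=\int_0^1\frac{f(\sqrt t)-(1-t)f(0)}{t(1-t)}\,dt,\tag{6}
$$

$$
\kappa=\sqrt{\frac8\pi}\left[\frac{5\zeta(3)}{2\pi^2}-2\int_0^\infty\!\frac{dv}{v^2\sinh v}\int_0^v\!\Big(\frac1x-\frac1{\sinh x}\Big)^2dx\right].\tag{7}
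$$

For the von Neumann entropy, $f(x)=\ln2-\sum_{k\ge1}x^{2k}/[2k(2k-1)]$. Hence

$$
\mathcal I=\sum_{k\ge2}\frac{1+\frac12+\dots+\frac1{k-1}}{2k(2k-1)}=-\int_0^1\frac{\ln(1-s^2)}{1+s}\,ds=\frac{\pi^2}{12}-\ln^22 ,
$$

and Eq. (1) is a special case of Eq. (5).

## III. SDRG analysis of the XX chain

### A. Preliminaries

The SDRG replaces the strongest bond $J_2$ by a singlet and couples its neighbors by $J_1J_3/J_2$. The *height* $-\ln J$ of a renormalized bond is thus the difference of $V$ between its ends. At *level* $\Gamma$, all bonds lower than $\Gamma$ have been decimated.

The result has a known geometric description [11]. An even site $a$ is active at level $\Gamma$ if, on both sides, $V$ exceeds $V_a+\Gamma$ before falling below $V_a$. The mirror rule holds for odd sites. A rising bond is a stretch that starts at its minimum, ends at its maximum, is higher than $\Gamma$, and contains no fall larger than $\Gamma$. These conditions concern each stretch separately. The bonds, together with their interiors, are therefore independent, and each carries the original product measure restricted to such stretches.

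Put $u=1+\Gamma/D$. The density of active sites and the distribution of the *excess* $\eta$ of a bond's height over $\Gamma$ are [6,12]

$$
n_\Gamma=u^{-2},\qquad\rho_\Gamma(\eta)=\frac{e^{-\eta/(Du)}}{Du}.\tag{8}
$$

The length $l$ of a bond with zero excess has the generating function [6,7]

$$
g=\langle z^l\rangle=\frac{uz}{\cosh[c(u-1)]+c^{-1}\sinh[c(u-1)]},\qquad c=\sqrt{1-z^2}.\tag{9}
$$

We also need the interior of a bond. Parametrize a rising bond by its running maximum $v$, measured from the bottom. Since the steps are exponential, excursions below the running maximum start at rate $1/D$. By the gambler's ruin formula, they exceed depth $d$ with probability $D/(D+d)$. Given the height of the bond, its excursions thus form a Poisson process in $v$. Those deeper than $d$ have rate $1/(D+d)$, and those deeper than $\min(v,\Gamma)$ are deleted. The remaining ones have mean length $O(1+\min(v,\Gamma))$ per unit of $v$.

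For $1\ll\Delta\ll v_0<\Gamma$ this has three consequences, which also hold for falling bonds.

- **(B1)** The *foot* of the bond, the part with $v<v_0$, is independent of the rest. Its law depends neither on $\Gamma$ nor on the height, and its mean length is $O(v_0^2)$.
- **(B2)** The rest returns to within $\Delta$ of the bottom with probability at most $\int_{v_0}^\infty[(D+v-\Delta)^{-1}-(D+v)^{-1}]\,dv=O(\Delta/v_0)$.
- **(B3)** Raising the height by $y$ adds a length of mean $O(\Gamma y)$.

### B. Distribution of singlet lengths

Singlets form at rate $n_\Gamma\rho_\Gamma(0)$ per site, so $\sum_lp(l)z^l=2\int_1^\infty g\,u^{-3}du$. With $z^2=1+k^2$ and $\vartheta=\arctan k$, Eq. (9) becomes

$$g/(uz)=\sin\vartheta/\sin[k(u-1)+\vartheta].$$

This is meromorphic in $z^2$, with simple poles at $k(u-1)+\vartheta=n\pi$, $n\ge1$. Summing residues, the coefficient of $z^l$ in $g/u$ for odd $l\ge3$ is

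$$
\sum_{n\ge1}(-1)^{n+1}\frac{2k\sin\vartheta}{u-1+\vartheta'(k)}\,(1+k^2)^{-(l+1)/2},
$$

where $k$ is taken at the $n$th pole. In each term we change the integration variable from $u$ to $k$, using $u=(n\pi+k-\vartheta)/k$ and $|du/dk|=(u-1+\vartheta')/k$. Sum and integral converge absolutely, and we obtain

$$
p(l)=4\int_0^\infty\frac{k^3\,dk}{(1+k^2)^{l/2+1}}\sum_{n\ge1}\frac{(-1)^{n+1}}{(n\pi+k-\arctan k)^2}.\tag{10}
$$

The sum is analytic at $k=0$ and equals $\frac1{12}-\frac{\zeta(3)}{2\pi^3}k^3+O(k^5)$. Watson's lemma then gives a complete expansion in powers of $l^{-1/2}$, starting with

$$
p(l)=\frac{2}{3l(l-2)}-\frac{15\sqrt2\,\zeta(3)}{\pi^{5/2}}\,l^{-7/2}+O(l^{-9/2}).\tag{11}
$$

The first term reproduces the coefficients $\frac23,\frac43,\frac83$ of Ref. [7]. The second has the exponent and the negative sign observed there numerically. Each singlet leaving a block contributes $f(0)$, so the random singlet state has

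$$
S^{\rm RS}_\ell=f(0)\sum_lp(l)\min(l,\ell)=\frac{f(0)}3\ln\ell+\text{const}+O(\ell^{-1}).\tag{12}
$$

### C. Resonances

Here we define and evaluate a correction to $S^{\rm RS}$. Section IV will show that it is the true one.

Let $A_1,B,A_2$ be consecutive active sites, one of whose two bonds is being decimated at level $\Gamma$. Let $y$ be the height of the left bond minus that of the right bond. For $y>0$ the SDRG pairs $B$ with $A_2$ and lets $A_1$ survive, and for $y<0$ it does the reverse. The survivor is later paired with some site $C$.

In a three-site problem, however, the surviving mode has weight $t(y)=1/(1+e^{-2y})$ on $A_1$ and $1-t(y)$ on $A_2$. The orthogonal combination is paired with $B$. If $A_1$ and $A_2$ are extended objects, $y$ in $t(y)$ is shifted by some amount $\xi$.

The contribution of these four sites to $S(I)$ depends on $t$ only if $I$ contains exactly one of $A_1,A_2$ and exactly one of $B,C$. It equals $2f(\sqrt t)$ if $C$ is on the same side as $A_1$, and $2f(\sqrt{1-t})$ otherwise. The respective deviations from the SDRG are $F(y,\xi)$ and $F(-y,-\xi)$, where

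$$
F(y,\xi)=2f\big(\sqrt{t(y+\xi)}\big)-2f(0)\Theta(-y),\qquad\int_{-\infty}^\infty F\,dy=\mathcal I-2f(0)\xi .\tag{13}
$$

Here $\Theta$ is the step function, and the integral follows from $dy=dt/[2t(1-t)]$.

Let $l_1$ be the distance of $C$ from the triple, and let $l_2,l_3$ be the next two spacings. Inclusion–exclusion gives the number of affected blocks of length $m$:

$$
W_m=\sum_{i=1}^3(m-l_i)_+-2(m-l_1-l_2)_+-2(m-l_2-l_3)_++(m-l_1-l_2-l_3)_+ .\tag{14}
$$

Triples occur with density $n_\Gamma\rho_\Gamma(0)\rho_\Gamma(|y|)\,d\Gamma\,dy$ per site. This suggests the correction $\mathcal I w_m$, with

$$
w_m=\frac1D\int_1^\infty\frac{du}{u^4}\,\langle W_m\rangle_\Gamma .\tag{15}
$$

In this average the three lengths are independent. The lengths $l_2,l_3$ have generating function $g$. The length $l_1$ is that of the eventual singlet of a site active at level $\Gamma$, with generating function $q=2u^2\int_u^\infty g\,u'^{-3}du'$. Therefore

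$$
\sum_mw_mz^m=\frac{z}{D(1-z)^2}\int_1^\infty\frac{du}{u^4}\,b(g,q),\qquad b(g,q)=q(1-g)^2+2g(1-g).\tag{16}
$$

This function is analytic for $z^2\notin[1,\infty)$, and it is bounded near $z=-1$ in any sector avoiding the cut. Near $z=1$ we have $g=x/\sinh(x+\operatorname{artanh}c-c)$ with $x=cu$. Define

$$g_0=\frac{x}{\sinh x},\qquad q_0=2x^2\int_x^\infty\frac{dv}{v^2\sinh v}.$$

Uniformly in $u\ge1$ and in closed subsectors of $|\arg c|<\pi/2$:

- $g-g_0=-c^2/(3u)+O(c^4u)$;
- $g-g_0$ and $q-q_0$ are $O(c^2/u)$;
- $1-g=O(x^2)$.

Writing $b=2(1-g)+(q-2)(1-g)^2$, we obtain $b(g,q)=b(g_0,q_0)+2c^2/(3u)+O(c^4u)$. Since $b(g_0,q_0)=x^2/3+O(x^4)$, the integral in Eq. (16) equals

$$
\frac{c^2}2+\mathcal Kc^3+O(c^4),\qquad\mathcal K=\int_0^\infty\Big[b(g_0,q_0)-\frac{x^2}3\Big]\frac{dx}{x^4}.
$$

Singularity analysis [13] now gives

$$
w_m=\frac1D\Big[1-\frac\kappa{\sqrt m}+O(m^{-1})\Big],\qquad\kappa=-\sqrt{8/\pi}\;\mathcal K.\tag{17}
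$$

Summing the residues at $x=i\pi n$, one finds

$$
\int_0^\infty\Big(g_0-1+\frac{x^2}6\Big)\frac{dx}{x^4}=\frac{3\zeta(3)}{4\pi^2},\qquad\int_0^\infty\Big(g_0^2-1+\frac{x^2}3\Big)\frac{dx}{x^4}=\frac{2\zeta(3)}{\pi^2}.
$$

Hence $\mathcal K=-\frac{5\zeta(3)}{2\pi^2}+\int_0^\infty q_0(1-g_0)^2x^{-4}dx$, which gives Eq. (7). Because $0<q_0<1$, the last integral lies between $0$ and $\zeta(3)/(2\pi^2)$. This proves $0.388<\kappa<0.486$. A quadrature by hand gives about $0.0326$ for the integral, and so $\kappa\approx0.434$.

## IV. The exact ground state

### A. Preliminaries

The SDRG is inaccurate at short distances, so we study a combination of entropies in which these effects cancel. Take adjacent blocks $X,Y,Z$ with lengths $m_1,m_2,m_3\in[\ell,10\ell]$, and call their four boundaries the *cuts*. Define

$$
\mathcal M=S(XY)+S(YZ)-S(Y)-S(XYZ).\tag{18}
$$

Its average is $\mathcal DS$, where $\mathcal Ds=s_{m_1+m_2}+s_{m_2+m_3}-s_{m_2}-s_{m_1+m_2+m_3}$ for any sequence $s$. We will show that

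$$
\mathcal D\,(S-S^{\rm RS}-\mathcal Iw)=\tilde O(\ell^{-8/15}),\tag{19}
$$

where $\tilde O$ hides powers of $\ln\ell$.

A quantity is *negligible* if it decays faster than every power of $\ell$. From now on, $\simeq$ means equality up to negligible terms. By Weyl's inequalities and Hölder continuity, a negligible change of $\Sigma$ has a negligible effect on $\mathcal M$. We set

$$
\Delta=\ln^2\ell,\qquad\Gamma_1=\ell^{7/15},\qquad\Gamma_2=\sqrt\ell/\Delta^3,\qquad\Gamma_3=\sqrt\ell\,\Delta^2 .
$$

Let $\Lambda$ be an open chain of $N$ sites that extends about $\ell\Delta^{10}$ beyond $XYZ$ on each side. It starts at an even site and ends at an odd one. We call the landscape *regular* if, within $\Lambda$:

- **(R1)** $|V_i-V_j|\le\Delta\sqrt{|i-j|}$ for all $i,j$.
- **(R2)** For all $\Gamma\ge\Delta$, every stretch of $\Gamma^2\Delta$ sites contains a rise and a fall larger than $\Gamma$.

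Irregular landscapes have negligible probability. For (R1) this is a Chernoff bound. For (R2), split the stretch into independent pieces of length of order $\Gamma^2$. In a regular landscape, a bond at level $\Gamma\ge\Delta$ has length between $\Gamma^2/\Delta^2$ and $\Gamma^2\Delta$. We assume regularity in Sections IV B and IV C.

### B. Locality

We use $\Sigma=\frac2\pi\int_0^\infty\operatorname{Re}G\,d\omega$ with $G=(h-i\omega)^{-1}$. The real part of $G$ vanishes at even distances. By Cramer's rule, for $i<j$,

$$
|G_{ij}|=J_i\cdots J_{j-1}\frac{\mathcal Z_{<i}\,\mathcal Z_{>j}}{\mathcal Z_\Lambda}\le\frac{J_i\cdots J_{j-1}}{\mathcal Z_{[i,j]}} .
$$

Here $\mathcal Z$ is the sum over monomer–dimer coverings of an interval, with weight $\omega$ per monomer and $J^2$ per dimer.

Let $r=j-i$ be odd. Keeping only the covering without monomers gives $|G_{ij}|\le e^{|V_i-V_j|}$, which also holds in the infinite chain. For even $i$, placing two monomers at the ends of a rise of height $H$ multiplies the weight by $(\omega e^H)^2$. For odd $i$, the same holds for a fall. By (R2) there are $k=\lfloor r/(\Gamma^2\Delta)\rfloor$ disjoint rises, and as many falls, larger than $\Gamma$. So for $\omega\ge e^{-\Gamma/2}$ and $r\ge\Gamma^2\Delta^5$,

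$$
|G_{ij}|\le e^{\Delta\sqrt r-k\Gamma}\min(1,\omega^{-2})\le e^{-\Gamma\Delta}\min(1,\omega^{-2}).\tag{20}
$$

Even distances cost at most a further factor $1/\omega$. We draw two conclusions.

First, $\Sigma_{XYZ}$ may be computed in $\Lambda$. Frequencies below $e^{-\Gamma_3/2}$ contribute negligibly in both chains, because $|G_{ij}|\le e^{\Delta\sqrt{30\ell}}$. For higher frequencies, apply the resolvent identity at the two ends of $\Lambda$, and use Eq. (20) with $\Gamma=\Gamma_3$ together with $\|G\|\le1/\omega$. We therefore work in $\Lambda$.

Second, call a matrix *short-ranged* if its entries are negligible beyond a distance $o(\ell)$. With $\omega_2=e^{-2\Gamma_2}$, the matrix

$$
\Sigma'=\frac2\pi\int_{\omega_2}^\infty\operatorname{Re}G\,d\omega=\Sigma-\frac2\pi\arctan(\omega_2h^{-1})
$$

is short-ranged, by Eq. (20) with $\Gamma=4\Gamma_2$.

Since $\Sigma^2=1$, we can write $S(I)=\sum f(\sqrt{1-\sigma^2})$, summed over the singular values $\sigma$ of the off-diagonal block $\Sigma_{I,\Lambda\setminus I}$. This formula defines $\mathcal M$ for any matrix of norm at most one. For a short-ranged matrix, the off-diagonal block splits into one piece for each end of $I$. Each cut enters Eq. (18) twice with opposite signs. Hence **a short-ranged matrix has $\mathcal M\simeq0$.**

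### C. Low-energy modes

After a diagonal change of signs, the even–odd block of $h^{-1}$ is $K_{ij}=e^{V_j-V_i}\Theta(j-i)$. We now decompose it exactly into terms labeled by singlets.

Add two permanently active sites to $\Lambda$: an odd one with $V=+\infty$ on the left, and an even one with $V=-\infty$ on the right. The *valley* of an active even site consists of the even sites between the neighboring active odd sites. *Hills* are defined in the mirror way.

Suppose the singlet $s=(a_s,b_s)$, with $a_s$ even, forms at level $\Gamma_s=V_{b_s}-V_{a_s}$. The valley $\mathcal A_s$ of $a_s$ then merges into the deeper valley behind $b_s$. The hill $\mathcal B_s$ of $b_s$ merges into the higher hill behind $a_s$. By induction, $a_s$ is the lowest point of $\mathcal A_s$ and $b_s$ is the highest point of $\mathcal B_s$.

Consider the indicator that the active site owning $i$ lies to the left of the active site owning $j$. It starts as $\Theta(j-i)$ and ends as zero. When $s$ forms, it changes by $\pm1$ on $\mathcal A_s\times\mathcal B_s$ and nowhere else. Therefore

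$$
K=\sum_s\pm\,\mathbf a_s\mathbf b_s^T,\qquad\mathbf a_s=e^{-V}1_{\mathcal A_s},\quad\mathbf b_s=e^{V}1_{\mathcal B_s},\tag{21}
$$

with $e^{\Gamma_s}\le\|\mathbf a_s\|\|\mathbf b_s\|\le Ne^{\Gamma_s}$.

Let $Q$ project on any space containing $\mathbf a_s,\mathbf b_s$ for all $\Gamma_s>\Gamma_2$. Then $\|h^{-1}(1-Q)\|\le N^2e^{\Gamma_2}$, and so

$$
\Sigma(1-Q)\simeq\Sigma'(1-Q).\tag{22}
$$

There are only $\tilde O(1)$ singlets above level $\Gamma_2$. Up to negligible terms, $\Sigma$ thus differs from a short-ranged matrix by one of rank $\tilde O(1)$. Singular values interlace and $f$ has bounded variation, so **$\mathcal M=\tilde O(1)$ in every regular landscape.**

To evaluate $\mathcal M$, divide $\Lambda$ into *cells* of between $R$ and $2R$ sites, with $R=\Gamma_1^2/\Delta^3$. Choose them so that the cuts are cell boundaries. By (R1), $V$ varies by less than $\Gamma_1/4$ within a cell. A *tie* is a pair of cell minima, or a pair of cell maxima, that differ by at most $\Delta$. A regular landscape is *good* if:

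- **(G1)** There is at most one tie.
- **(G2)** No even site $a$ active at level $\Gamma_2$ has, in its level-$\Gamma_1$ valley and across a cut, a site $a'$ with $V_{a'}\le V_a+\Delta$. The mirror condition holds for odd sites.

Assume that the landscape is good, and call a singlet *deep* if $\Gamma_s>\Gamma_1/2$. For deep $s$, take $i\in\mathcal A_s$ with $V_i\le V_{a_s}+\Delta$. The cell of $i$ cannot contain a maximum bounding $\mathcal A_s$, so all its even sites lie in $\mathcal A_s$. It follows that $a_s$ is the minimum of its cell. It also follows that the normalized vector $\mathbf a_s$ is concentrated in that cell up to negligible terms, unless the cell is tied with another one inside $\mathcal A_s$. The same holds for $\mathbf b_s$.

By (G1), at most one vector is exceptional in this way. By symmetry let it be $\mathbf a_s$, and let $a'$ be the minimum of the second cell. The normalized vectors of the deep singlets are then orthonormal up to negligible errors, unless $a'=a_{s'}$ for a deep singlet $s'$.

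In that case $\mathcal A_{s'}\subset\mathcal A_s$ and $\Gamma_{s'}<\Gamma_s$. Let $e$ and $e'$ be the normalized vectors $\mathbf a_s-\mathbf a_{s'}$ and $\mathbf a_{s'}$, each concentrated in one cell. Put $t=1-\|\mathbf a_{s'}\|^2/\|\mathbf a_s\|^2\ge1/N$ and

$$
\phi_s=\sqrt t\,e+\sqrt{1-t}\,e',\qquad\phi_{s'}=\sqrt t\,e'-\sqrt{1-t}\,e .
$$

Then $\phi_s\propto\mathbf a_s$ and $\mathbf a_{s'}=(1-t)\mathbf a_s+\sqrt t\,\|\mathbf a_{s'}\|\phi_{s'}$. Inserting this in Eq. (21) replaces $\mathbf b_s$ by $\mathbf b_s\pm(1-t)\mathbf b_{s'}$.

This replacement is negligible relative to $\|\mathbf b_s\|$. Indeed, $\Gamma_s>\Gamma_{s'}$ implies $V_{b_s}-V_{b_{s'}}>-\Delta$. There is no second tie, so $V_{b_s}-V_{b_{s'}}>\Delta$.

In all cases we obtain the exact identity

$$
K=\sum_{r\ \rm deep}d_r\,\phi_r\psi_r^T+E,\qquad|d_r|\ge e^{\Gamma_r}/N,\quad\|E\|\le N^2e^{\Gamma_1/2}.\tag{23}
$$

Apart from the modifications just described, $\phi_r$ and $\psi_r$ are the normalized $\mathbf a_r$ and $\mathbf b_r$. They are orthonormal up to negligible errors.

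These errors can be removed because the sign of a matrix is stable under multiplicative perturbations, an observation due to Li [14]. Let $k$ be symmetric and invertible, and let $k'=T^TkT$. Eigenvectors $v,v'$ of $k,k'$ with eigenvalues $\lambda,\lambda'$ obey

$$\lambda'\langle v',T^{-1}v\rangle=\lambda\langle v',T^Tv\rangle .$$

If $\lambda\lambda'<0$, this gives $|\langle v',v\rangle|\le\max(\|T-1\|,\|T^{-1}-1\|)$. Hence $T\simeq1$ implies $\operatorname{sgn}k'\simeq\operatorname{sgn}k$, however small the eigenvalues are.

A transformation $T\simeq1$ makes the vectors in Eq. (23) exactly orthonormal and at most doubles $\|E\|$. For $\Gamma_r>\Gamma_1$, the vectors $\phi_r\pm\psi_r$ are then eigenvectors with eigenvalues $\pm d_r$, up to a residual that is negligible relative to $|d_r|$. Since $\Sigma=\operatorname{sgn}h^{-1}$,

$$
\Sigma\phi_r\simeq\operatorname{sgn}(d_r)\,\psi_r,\qquad\Sigma\psi_r\simeq\operatorname{sgn}(d_r)\,\phi_r\qquad(\Gamma_r>\Gamma_1).\tag{24}
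$$

If the exceptional singlet has $\Gamma_s>\Gamma_2$, there are two possibilities.

1. The site $a'$ is not active at level $\Gamma_1$. It then lies in the level-$\Gamma_1$ valley of $a_s$, since any other owner would give a second tie. By (G2), no cut separates it from $a_s$.
2. The site $a'=a_{s'}$ is active at level $\Gamma_1$. For the same reason, its valley merges directly into that of $a_s$. This is a triple of Section III C with $|y|\le\Delta$, $B=b_{s'}$ and $C=b_s$.

Let $Q$ project on the vectors $\mathbf a_r,\mathbf b_r$ with $\Gamma_r>\Gamma_2$, together with those of $s'$ in the second case. Up to negligible terms, its range is spanned by vectors that have extent $o(\ell)$ and straddle no cut. Thus $Q$ is short-ranged and, up to negligible terms, commutes with the projectors on the blocks. By Eq. (24) it also commutes with $\Sigma$ to this accuracy.

Consequently $\mathcal M$ is the sum of the contributions of $\Sigma Q$ and $\Sigma(1-Q)$. The latter is short-ranged by Eq. (22) and drops out. The former consists of singlets and at most one four-site structure of Section III C. For good landscapes we conclude that

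$$
\mathcal M\simeq\mathcal M^{\rm RS}+\mathcal M^{\rm res}.\tag{25}
$$

Here $\mathcal M^{\rm RS}$ is the value in the random singlet state. The term $\mathcal M^{\rm res}$ sums the deviations (13), combined as in Eq. (18), over all triples with $\Gamma>\Gamma_1$ and $|y|\le\Delta$. The shift is

$$
\xi=\xi_1-\xi_2,\qquad e^{2\xi_k}=\sum_ie^{-2|V_i-V_{A_k}|},
$$

with $i$ running over the valley or hill of $A_k$.

In writing Eq. (25) we used that every such triple is a tie. We also used that a singlet or four-site structure contributes only if it has a site in $X$ and a site in $Z$. Those completed below level $\Gamma_2$ are too short for this.

The same condition lets us evaluate the right-hand side with the SDRG of the infinite chain. Let $\Omega$ be the variation of $V$ on $XYZ$. A contributing structure has two consecutive sites in $XYZ$, and the position of $C$ matters only if $C\in XYZ$. So only decimations below level $\Omega+\Delta<\Gamma_3$ are involved. By the activity rule and (R2), these do not feel the ends of $\Lambda$.

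### D. Exceptional landscapes

The two-step increments of $V$ are independent, have mean zero and have exponential tails. By the Komlós–Major–Tusnády theorem [15], $V$ can be coupled to a Brownian motion so that the two differ by at most $\Delta$ on $\Lambda$, except with negligible probability. Measure the Brownian minimum and maximum over a stretch of length $r$ from the starting value. Each has a density $O(r^{-1/2})$, and their joint density is $O(r^{-1})$.

*Failure of (G1).* Two given ties have probability $O(\Delta^2/R)$. To see this, distinguish three cases.

- If their rightmost cells differ, condition successively on the path up to each of these cells.
- If the rightmost cell is shared and the ties are of different type, use the joint density.
- If it is shared and the ties are of the same type, the other two cells are tied within a doubled window, and the first case applies.

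There are $\tilde O(\ell^{1/15})$ cells. So (G1) fails with probability $\tilde O(\ell^{4/15}/R)=\tilde O(\ell^{-2/3})$.

*Failure of (G2).* The sites $a,a'$ lie within $\tilde O(\Gamma_1^2)$ of a cut. By (R1), $a$ is the lowest point within distance $r=\Gamma_2^2/\Delta^3$ of that cut. The minima over the distance $r$ on the two sides are thus within $\Delta$ of each other, and both lie only $\tilde O(\Gamma_1)$ below the value at the cut. For the Brownian motion they are independent. The probability is therefore $\tilde O(\Gamma_1/r)=\tilde O(\ell^{-8/15})$.

In a regular landscape, $\mathcal M$ and $\mathcal M^{\rm RS}$ are $\tilde O(1)$. The sum $\mathcal M^{\rm res}$ has $\tilde O(\ell^{1/15})$ nonzero terms, each bounded, and at most one if (G1) holds. Regular landscapes that are not good thus contribute $\tilde O(\ell^{-3/5}+\ell^{-8/15})$ to the average of either side of Eq. (25).

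Irregular landscapes contribute negligibly, by the Cauchy–Schwarz inequality. Indeed, $\mathcal M$ and $\mathcal M^{\rm RS}$ are always $O(\ell)$. All contributing triples lie in the stretch around $XYZ$ on which $V$ stays within $2(\Omega+\Delta)$ of its value at the first cut. The length of this stretch has a second moment polynomial in $\ell$.

Hence Eq. (25) holds on average, with error $\tilde O(\ell^{-8/15})$.

### E. Average of the resonance term

Split $W_m=W^{(1)}_m+W_m^{(2)}$ according to whether $C$ is on the same side as $A_1$ or as $A_2$. By translation invariance,

$$
\overline{\mathcal M^{\rm res}}=\int_{\Gamma_1}^\infty\! d\Gamma\int_{-\Delta}^\Delta\! dy\;n_\Gamma\rho_\Gamma(0)\rho_\Gamma(|y|)\,\Big\langle F(y,\xi)\,\mathcal DW^{(1)}+F(-y,-\xi)\,\mathcal DW^{(2)}\Big\rangle .\tag{26}
$$

The factors $\mathcal DW^{(k)}$ are Lipschitz functions of the positions, and they are $O(\min(\ell,l_2+l_3))$. Levels above $\ell$ therefore contribute $\tilde O(\ell^{-2})$. At lower levels, bond lengths are $\tilde O(\Gamma^2)$ except with negligible probability. We now decouple the positions from $y$ and $\xi$ in three steps.

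1. Consider the four bonds adjacent to $A_1$ and $A_2$, and their feet of height $v_0=\ell^{1/4}$ at these sites. Compute $\xi_1,\xi_2$ from the feet alone. By (B2), this changes $F$ non-negligibly only with probability $O(\Delta/v_0)$. The error in the bracket is $\tilde O(\Gamma^2/v_0)$. By (B1), the new $\xi_1,\xi_2$ are identically distributed and are independent of everything outside the feet.

2. In computing the positions, replace the feet by independent copies. The error is $O(v_0^2)$.

3. In computing the positions, and in $\rho_\Gamma(|y|)$, set $y=0$. After the decimation, $y$ affects the flow only by adding $|y|$ to one exponential excess of mean $D+\Gamma$. The shifted and unshifted excesses can be coupled to agree with probability $1-O(\Delta/\Gamma)$. When they agree, the later decimations coincide, and by (B3) the lengths differ by $O(\Gamma\Delta)$ on average. The error is $\tilde O(\Gamma)$.

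Integrated against the weight $O(\Gamma^{-4})$, these errors total

$$\tilde O\big(v_0^{-1}\Gamma_1^{-1}+v_0^2\Gamma_1^{-3}+\Gamma_1^{-2}\big)=O(\ell^{-0.7}).$$

The positions now have the law used in Eq. (15), independently of $y$ and $\xi$. We have $|\xi|\le\Delta/2$ except with negligible probability, and $F$ decays exponentially in $|y|-|\xi|$. So the $y$ integral may be extended to the whole line. By Eq. (13) and $\langle\xi\rangle=0$, it gives $\mathcal I$ in both terms.

It remains to restore the levels below $\Gamma_1$ in Eq. (15). The quantity $\mathcal DW$ vanishes unless $l_1+l_2+l_3\ge\ell$. Equation (11) gives

$$\mathrm{Prob}(l_1>\ell/2)\le n_\Gamma^{-1}\sum_{l>\ell/2}p(l)=O(u^2/\ell).$$

Together with $\langle(l_2+l_3)^2\rangle=O(u^4)$, this gives $\langle|\mathcal DW|\rangle_\Gamma=O(u^4/\ell)$. These levels therefore contribute $O(\Gamma_1/\ell)$. We conclude that $\overline{\mathcal M^{\rm res}}=\mathcal I\,\mathcal Dw+O(\ell^{-8/15})$, which proves Eq. (19).

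### F. Entanglement entropy

Put $r_m=S_m-S_m^{\rm RS}-\mathcal Iw_m$. Let $1\le a\le b$ and $2b\le b'\le4b$. Apply Eq. (19) with $\ell=\lfloor b/2\rfloor$, $m_2=b-\ell$ and $m_3=b'-b$, once for $m_1=\ell+a$ and once for $m_1=\ell$. Subtracting the two gives

$$
(r_{b+a}-r_b)-(r_{b'+a}-r_{b'})=O(b^{-0.53}).
$$

Under iteration the errors form a geometric series, so this holds for every $b'\ge2b$.

Next, $r_m=o(m)$. Indeed, $|f(x)|\le\varepsilon+C_\varepsilon(1-x^2)$ for every $\varepsilon>0$. The average of $\mathrm{Tr}(1-\Sigma_I^2)$ is $\sum_j\min(|j|,m)\overline{\Sigma_{0j}^2}$, which is $o(m)$ because $\sum_j\Sigma_{0j}^2=1$.

Averaging over $b'=2b,\,2b+a,\,2b+2a,\dots$ therefore removes the second bracket. We are left with $r_{b+a}-r_b=O(b^{-0.53})$ for all $a\le b$. Hence $r_m=\text{const}+O(m^{-0.53})$. Together with Eqs. (12) and (17), this proves Eq. (5).

## V. Discussion

We have shown that the leading correction to the entanglement entropy of the random XX chain is of order $\ell^{-1/2}$. The $O(\ell^{-1})$ law of Ref. [7] is correct for the random singlet state, but not for the ground state. The reason is that a fraction of order $1/\Gamma$ of the decimations at level $\Gamma$ are resonant, and blocks of size $\ell$ probe levels $\Gamma\sim D\sqrt\ell$.

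For the effective central charge obtained by doubling the block, Eq. (1) gives

$$
c_{\rm eff}(\ell)=3\,\frac{S_{2\ell}-S_\ell}{\ln2}=\ln2+\frac{A'}{D\sqrt\ell}+O(\ell^{-0.53}),\qquad A'\approx0.188 .
$$

Extrapolations should therefore be made in $\ell^{-1/2}$. The new term has the same sign as the SDRG correction. On a short range of sizes it can resemble an enlarged coefficient of $1/\ell$, as reported in Ref. [7]. We have not reanalyzed those data.

Unlike the logarithm, the correction distinguishes between Rényi entropies. For $\alpha=2$, Eq. (6) gives $\mathcal I=-\frac12\ln^22$, opposite in sign to the von Neumann value. The constant offset between exact and SDRG entropies fitted in Ref. [8] also changes sign between $\alpha=1$ and $\alpha=2$, although that constant contains short-distance effects as well.

For the variance of the block magnetization, $\mathcal I=0$. This variance equals $-2\sum_{l\ge1}\min(l,\ell)\,\overline{\langle S_0^zS_l^z\rangle}$. An asymptotic expansion of the average longitudinal correlation function therefore cannot contain a term $l^{-5/2}$. This partly answers the question about correlation functions raised in Ref. [7].

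The result carries over to the critical transverse-field Ising chain with bonds and fields drawn from the distribution (2). There, the average entropy of $\ell$ spins is half that of $2\ell$ spins in the XX chain [16]. Its subleading term is thus approximately $-0.052/(D\sqrt\ell)$, again in place of $O(\ell^{-1})$.

The exponent $0.53$ of the remainder is not meant to be optimal. The proof covers the power-law family (2), which enters mainly through the exact results of Section III A. We expect, but have not proved, that Eq. (5) holds for other smooth distributions, with $D$ the standard deviation of $\ln J$. The interacting XXZ and Heisenberg chains remain open.

## References

1. C. Holzhey, F. Larsen, and F. Wilczek, Nucl. Phys. B **424**, 443 (1994); P. Calabrese and J. Cardy, J. Stat. Mech. P06002 (2004).
2. G. Vidal, J. I. Latorre, E. Rico, and A. Kitaev, Phys. Rev. Lett. **90**, 227902 (2003); I. Peschel, J. Phys. A **36**, L205 (2003).
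3. S.-K. Ma, C. Dasgupta, and C.-K. Hu, Phys. Rev. Lett. **43**, 1434 (1979); D. S. Fisher, Phys. Rev. B **50**, 3799 (1994).
4. G. Refael and J. E. Moore, Phys. Rev. Lett. **93**, 260602 (2004).
5. N. Laflorencie, Phys. Rev. B **72**, 140408(R) (2005).
6. J. A. Hoyos, A. P. Vieira, N. Laflorencie, and E. Miranda, Phys. Rev. B **76**, 174425 (2007).
7. R. Juhász, *Corrections to the singlet-length distribution and the entanglement entropy in random singlet phases*, arXiv:2105.13139.
8. M. Fagotti, P. Calabrese, and J. E. Moore, Phys. Rev. B **83**, 045110 (2011).
9. Y. Mohdeb *et al.*, *Entanglement properties of disordered quantum spin chains with long-range antiferromagnetic interactions*, arXiv:2009.11286.
10. A. Bovier and A. Faggionato, Ann. Probab. **36**, 198 (2008).
11. J. Neveu and J. Pitman, Séminaire de Probabilités XXIII, 239 (1989); P. Le Doussal, C. Monthus, and D. S. Fisher, Phys. Rev. E **59**, 4795 (1999).
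12. F. Iglói, Phys. Rev. B **65**, 064416 (2002).
13. P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).
14. R.-C. Li, *Relative perturbation bounds for the unitary polar factor*, BIT **37**, 67 (1997).
15. J. Komlós, P. Major, and G. Tusnády, Z. Wahrsch. Verw. Gebiete **32**, 111 (1975); **34**, 33 (1976).
16. F. Iglói and R. Juhász, Europhys. Lett. **81**, 57003 (2008).
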